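# Dephasing and Coherent Propagation in the DLD Model at Arbitrary Friction and Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the real-time propagator of the Ohmic model for diffusion, localization and dissipation (DLD) without Markovian, semiclassical or weak-coupling approximations. Let $\Gamma(u)$ be the golden-rule scattering rate of a free particle of velocity $u$. We prove that, in the limit of infinite bath cutoff, the probability of travelling a distance $R$ in time $t$ without being scattered is at most $\exp[-t\,\Gamma(R/t)]$. This holds at every temperature, at every friction, and in every smooth bounded external potential. It follows that $\Gamma(0)$ is a geometry-independent lower bound on the dephasing rate of well-separated arms of an interferometer. The bound is attained at high temperature, for a heavy particle, and at weak friction. The proof rests on an exact identity between baths whose spectra differ by a linear function of frequency. The identity also shows that friction $\eta$ multiplies the interference term by $\exp(d\eta t/2m)$, where $m$ is the mass and $d$ the dimension.

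## I. INTRODUCTION

A quantum particle in a thermal environment slows down and loses its ability to interfere. For a free particle both effects can be computed in the Caldeira–Leggett model [1], because the coupling is linear. That environment, however, has no correlation length. Cohen's DLD model [2] supplies one, denoted by $\ell$, and its Feynman–Vernon propagator [3] is no longer Gaussian.

Cohen evaluated the quantal propagator for white noise of intensity $\nu=2\eta T$ (we set $\hbar=k_B=1$). He found that a piece of the wavepacket moves freely, with weight $\exp(-\nu\ell^2t)$. The same factor suppresses the interference of well-separated paths, whatever their geometry, and friction does not enter it. We ask what survives of these results when the noise is not white and the friction is not weak.

We first review earlier work. Low temperatures were treated semiclassically in Ref. [4]. That method gives a dephasing rate due to zero-point noise, whose reality has been debated [5,6]. Cohen and Imry [6] showed by second-order perturbation theory that this contribution must be discarded for slow particles. Marquardt [7] traced such errors to the neglect of the friction functional.

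The work closest to ours is that of Cohen and Horovitz [8]. They derived the rate $\Gamma(0)$ below, for a ring, in leading-order perturbation theory. They conjectured exponential decay at long times, and noted that their derivation requires $\Gamma\ll T$, which fails at strong friction.

Non-perturbative studies of the model have addressed equilibrium quantities such as the effective mass [9]. The rigorous results that we know for related models of a mobile particle concern weak coupling [10,11] or the limit of infinitely strong coupling [12].

Here we prove that the golden rule is an exact inequality. Define

$$\Gamma(u)=\int d\mu(k)\,S_T(k\cdot u-E_k),\qquad S_T(\omega)=\frac{2\eta\omega}{1-e^{-\omega/T}},\qquad E_k=\frac{k^2}{2m},\tag{1.1}$$

where $\mu$ is the spatial spectrum of the environment. Our main result, Eq. (5.4), bounds the probability of reaching a given region with a given number of scattering events in terms of $\Gamma$ alone. For Cohen's Gaussian correlations, it implies that well-separated arms dephase at least at the rate

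$$\Gamma(0)=\frac{d\eta}{m}\sum_{n=1}^{\infty}\Big(1+\frac{n}{m\ell^2T}\Big)^{-1-d/2}.\tag{1.2}$$

No parameter other than the inverse bath cutoff is assumed small.

The reason is the following. By the f-sum rule, the mean energy given to the bath in a momentum transfer $k$ is $k\cdot v-E_k$, whatever forces act on the particle. Since $S_T$ is convex, Jensen's inequality bounds the lowest-order rate from below. This use of a sum rule is familiar from Ref. [13]. The new step extends it to all orders. We subtract from $S_T$ one of its tangent lines, and show that the line contributes only an explicit factor. The remainder is again the spectrum of a bath, and unitarity bounds its contribution.

The paper is organized as follows. Sec. II defines the model. Sec. III estimates the velocity of the damped particle. Sec. IV constructs the Ohmic limit and derives the subtraction identity. Sec. V proves the main result and applies it to interference. Sec. VI compares it with the approximate treatments and establishes its sharpness. Sec. VII summarizes.

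## II. FORMULATION OF THE MODEL

### A. The Environment

The particle has Hamiltonian $\mathcal H_0(s)=p^2/2m+V(x,s)$ and velocity $v=p/m$. The potential $V$ is real, smooth and bounded, with bounded derivatives. It may describe quenched disorder, barriers or driving, of any strength.

The environment is a centered Gaussian quantum field with

$$\langle\mathcal U(x,s)\,\mathcal U(x',s')\rangle=\int d\mu(k)\,e^{ik\cdot(x-x')}C_k(s-s'),\qquad C_k(\tau)=\int\frac{d\omega}{2\pi}\,S(k,\omega)\,G\,e^{-i\omega\tau}.\tag{2.1}$$

Here $G=\exp(-\omega^2/2\omega_c^2)$ is the cutoff. The measure $\mu$ has an even, non-negative density with finite moments of all orders, and $\int k_ik_j\,d\mu=\delta_{ij}$. Its Fourier transform is the spatial correlation function $w(r)$. The standard example is

$$w(r)=\ell^2\exp(-r^2/2\ell^2).\tag{2.2}$$

The Ohmic DLD model is the case $S=S_T$, where $S_0=2\eta\max(\omega,0)$. We write $\gamma=d\eta/m$, so that $\eta\int E_k\,d\mu=\gamma/2$. The proof uses other spectra as well. We call a spectrum *admissible* if

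$$0\le S(k,\omega)\le L(1+|\omega|)\quad\text{for some } L.\tag{2.3}$$

By Wick's theorem the reduced dynamics depends on the bath only through (2.1). We may therefore use the standard representation in a Fock space with vacuum $\Omega$ and frequencies of both signs [14]:

$$\mathcal U(x,s)=\int d\mu(k)\,\big[e_k^\dagger B_k(s)+e_kB_k^\dagger(s)\big],\qquad B_k(s)=\int d\omega\,\sqrt{\frac{SG}{2\pi}}\;e^{-i\omega s}\,b(k,\omega).\tag{2.4}$$

Here $e_k=e^{-ik\cdot x}$, and $b(k,\omega)$ are annihilation operators normalized with respect to $d\mu\,d\omega$. A quantum records one scattering event, in which the bath gains momentum $k$ and energy $\omega$. The number of quanta is denoted by $N$.

### B. Preparation and the Coherent Propagator

We start from a product state $\psi\otimes\Omega$ with $\|\psi\|=1$ and $\|v\psi\|<\infty$. The coupling is switched on while the particle is held fixed. The particle then moves for a time $t$, and the coupling is switched off in the same way. In the interaction picture of the bath,

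$$\mathcal H(s)=\mathbf 1_{[0,t]}(s)\,\mathcal H_0(s)+\chi(s)\,\mathcal U(x,s),\qquad -t_0\le s\le t+t_0 .\tag{2.5}$$

The function $\chi$ equals 1 on $[0,t]$ and falls linearly to zero over the two ramps, whose duration $t_0>0$ is arbitrary. We set $t_\chi=\int\chi^2ds=t+2t_0/3$.

The ramps dress and undress the particle without changing its position. They are needed to make the problem non-trivial. With sudden switching, the survival probability of even a static particle would vanish as a power of $\omega_c$.

Let $U(s)$ be the evolution from $-t_0$ to $s$, and let $U=U(t+t_0)$. Let $P_n(D)$ be the probability that $x\in D$ and $N=n$ in the state $U(\psi\otimes\Omega)$. The sum over $n$ is the full position distribution. The term $n=0$ is generated by the *coherent propagator*

$$\mathcal A=\langle\Omega|U|\Omega\rangle,\tag{2.6}$$

a contraction on the Hilbert space of the particle. The corresponding part $\mathcal A|\psi\rangle\langle\psi|\mathcal A^\dagger$ of the density matrix is the freely moving piece of Ref. [2], Sec. VII B, now defined at any temperature.

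We also allow the particle to couple to a second, independent field with an admissible spectrum. We call the first field *probed* and the second a *spectator*. In Sec. III a sum over both is understood.

We use the norm

$$\|\Psi\|_*^2=\|\Psi\|^2+\|v\Psi\|^2+\langle\Psi,N_1\Psi\rangle,\qquad N_1=\int d\mu\,d\omega\,(1+|\omega|)\,b^\dagger b .\tag{2.7}$$

The letter $C$ denotes a constant independent of $\omega_c\ge2$, and $\Lambda$ denotes a bound of the form $C(\ln\omega_c)^q$. Both may change from line to line. They depend on $t,t_0,\mu,V$, but are uniform for $L$ bounded above and $m$ bounded below.

At finite cutoff the Dyson series converges on smooth vectors with finitely many quanta. We calculate with such vectors and extend the resulting estimates by continuity.

## III. VELOCITY OF THE DAMPED PARTICLE

### A. The Sum Rule

Both $V$ and $\mathcal U$ commute with $e_k$, and $e_k^\dagger pe_k=p-k$. Hence

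$$\frac{d}{ds}\,U(s)^\dagger e_kU(s)=i\,U(s)^\dagger e_k\,(E_k-k\cdot v)\,U(s),\qquad 0<s<t,\tag{3.1}$$

and the derivative vanishes during the ramps. This is the operator form of the f-sum rule.

For any initial vector $\Psi$, put

$$\Psi_s=U(s)\Psi,\qquad \Phi_k(s)=\chi(s)\,U(s)^\dagger e_kU(s)\Psi ,$$

with $\Phi_k=0$ outside $[-t_0,t+t_0]$. Equation (3.1) gives, for $s\ge0$,

$$\int_{-t_0}^{s}\|\dot\Phi_k\|^2ds'\le C(1+k^4)\Big[\|\Psi\|^2+\int_0^{\min(s,t)}\|v\Psi_{s'}\|^2ds'\Big].\tag{3.2}$$

### B. Energy Balance

We need a bound on the velocity that grows slowly with $\omega_c$. The polarization energy of the bath is of order $\omega_c$, so it has to be cancelled explicitly. We do this by an integration by parts, in the spirit of the Gross transformation [15].

Consider first a ramp. Up to a phase independent of $x$, its evolution operator is $W=\exp[-ib^\dagger(f_x)-ib(f_x)]$, where

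$$f_x(k,\omega)=e^{-ik\cdot x}\sqrt{SG/2\pi}\int_{\rm ramp}\chi(s)\,e^{i\omega s}ds .$$

The time integral is at most $C/(1+|\omega|)$. Therefore $\|f_x\|^2+\|\nabla f_x\|^2\le C\ln\omega_c$. The operator $W^\dagger pW-p$ is a field linear in $\nabla f_x$, plus a number of order $\|f_x\|\,\|\nabla f_x\|$. It follows that

$$\Big|\,\|vW^{\pm1}\Psi\|-\|v\Psi\|\,\Big|\le\Lambda\,\|(N+1)^{1/2}\Psi\| .\tag{3.3}$$

In particular, $\|v\Psi_0\|\le\Lambda\|\Psi\|_*$.

For $0<s<t$ the Heisenberg equations give

$$\frac{d}{ds}\,\frac m2\|v\Psi_s\|^2=-{\rm Re}\langle v\Psi_s,\nabla V\,\Psi_s\rangle-2\,{\rm Re}\int d\mu\,\langle\dot\Phi_k(s),Y_k(s)\rangle ,\tag{3.4}$$

$$Y_k(s)\equiv U(s)^\dagger B_k(s)U(s)\Psi=B_k(s)\Psi-i\int_{-t_0}^sC_k(s-s')\,\Phi_k(s')\,ds' .\tag{3.5}$$

We split $Y_k$ into three parts.

(a) The free part is controlled by Plancherel's theorem and (2.3):

$$\int d\mu\int ds\,\|B_k(s)\Psi\|^2\le L\langle\Psi,N_1\Psi\rangle .$$

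(b) The frequencies $|\omega|\le1$ in $C_k$ give a bounded kernel. Their contribution to $Y_k$ has norm at most $C\|\Psi\|$.

(c) For the remaining frequencies define

$$K_k(\tau)=\int_{|\omega|>1}\frac{d\omega}{2\pi}\,\frac{SG}{\omega}\,e^{-i\omega\tau}.$$

Since $\Phi_k(-t_0)=0$, their contribution to $Y_k$ is

$$-K_k(0)\,\Phi_k(s)+\int_{-t_0}^sK_k(s-s')\,\dot\Phi_k(s')\,ds' .\tag{3.6}$$

The first term is the large one. It drops out of (3.4), because $K_k(0)$ is real and $\|\Phi_k(s)\|$ is constant on $[0,t]$.

Insert the second term into (3.4) and integrate from $0$ to $s$. Using $K_k(-\tau)=K_k(\tau)^*$, we obtain $-\int d\mu\,[Q_k(s)-Q_k(0)]$, where

$$Q_k(s)=\int_{|\omega|>1}\frac{d\omega}{2\pi}\,\frac{SG}{\omega}\,\Big\|\int_{-t_0}^se^{i\omega s'}\dot\Phi_k\,ds'\Big\|^2,\qquad |Q_k(s)|\le2L\int_{-t_0}^s\|\dot\Phi_k\|^2ds' .$$

Now apply the Cauchy–Schwarz inequality to (a), (b) and the potential term, and use (3.2). The result is

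$$\|v\Psi_s\|^2\le\|v\Psi_0\|^2+C\|\Psi\|_*^2+C\int_0^s\|v\Psi_{s'}\|^2ds' .$$

Gronwall's inequality gives $\|v\Psi_s\|\le\Lambda\|\Psi\|_*$ on $[0,t]$.

It remains to estimate the final state. We have

$$U^\dagger b(k,\omega)U\Psi=b(k,\omega)\Psi-i\sqrt{SG/2\pi}\int e^{i\omega s}\Phi_k(s)\,ds .$$

Hence

$$\langle U\Psi,N_1U\Psi\rangle\le2\langle\Psi,N_1\Psi\rangle+4L\int d\mu\int ds\,\big(\|\Phi_k\|^2+\|\dot\Phi_k\|^2\big)\le\Lambda\|\Psi\|_*^2 .$$

Applying (3.3) to the second ramp, run backward from $U\Psi$, we conclude that

$$\sup_{0\le s\le t}\|vU(s)\Psi\|+\|U\Psi\|_*\le\Lambda\|\Psi\|_* .\tag{3.7}$$

Neither the overall sign of $\mathcal H$ nor the sign of $\omega$ was used. The same estimate therefore holds for evolution backward from $t+t_0$.

## IV. DEPENDENCE OF THE PROPAGATOR ON THE SPECTRUM

### A. The Variation Formula

Let the cut-off spectrum $SG$ of the probed field depend on a parameter $\theta$, remaining admissible. Write $\sigma(k,\omega)=\partial_\theta(SG)$ and $c_k=\partial_\theta C_k$. Take vectors $\Psi_1,\Psi_2$ in which the probed field is empty, and consider

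$$F=\langle\Psi_2,U\Psi_1\rangle .$$

Expand $F$ in the probed field. By Wick's theorem, this field enters only through time-ordered pairings. The term with $n$ pairings is bounded by ${\rm const}^n/n!$ at finite cutoff, so we may differentiate term by term. (Variations of the bath correlation function are also used for error bounds in Ref. [16].) Differentiating one pairing and summing over all the others gives

$$\partial_\theta F=-\int d\mu\int_0^\infty d\tau\,c_k(\tau)\,h_k(\tau),\qquad h_k(\tau)=\int ds\,\langle\Phi_{2,k}(s+\tau),\Phi_{1,k}(s)\rangle .\tag{4.1}$$

Here $\Phi_{1,k}$ and $\Phi_{2,k}$ are the functions of Sec. III A for the initial vectors $\Psi_1$ and $U^\dagger\Psi_2$.

The first two Taylor coefficients of $h_k$ are known exactly. Unitarity of $e_k$, the identity $\int\chi\dot\chi\,ds=0$, and the sum rule (3.1) yield

$$h_k(0)=t_\chi F,\qquad h_k'(0)=-\int ds\,\langle\Phi_{2,k},\dot\Phi_{1,k}\rangle=i\,(k\cdot X-E_k\,t\,F),\tag{4.2}$$

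where

$$X=\int_0^t\langle U^\dagger\Psi_2,\,U(s)^\dagger vU(s)\Psi_1\rangle\,ds=\langle\Psi_2,(xU-Ux)\Psi_1\rangle .$$

The last form is needed only for vectors of bounded support in $x$.

In the second derivative we place one derivative on each factor:

$$h_k''(\tau)=-\int ds\,\langle\dot\Phi_{2,k}(s+\tau),\dot\Phi_{1,k}(s)\rangle .$$

By (3.2) and both versions of (3.7), $|h_k'|$ and $|h_k''|$ are at most $\Lambda(1+k^4)\|\Psi_1\|_*\|\Psi_2\|_*$.

Define

$$\kappa_0=\int_0^\infty c_k\,d\tau,\qquad \kappa_1=i\int_0^\infty\tau\,c_k\,d\tau .$$

Since $\sigma=2\,{\rm Re}\int_0^\infty c_ke^{i\omega\tau}d\tau$, we have

$${\rm Re}\,\kappa_0=\tfrac12\sigma(k,0),\qquad {\rm Re}\,\kappa_1=\tfrac12\partial_\omega\sigma(k,0).\tag{4.3}$$

Taylor's formula now gives

$$\partial_\theta F=-\int d\mu\,\big[(\kappa_0t_\chi-\kappa_1E_kt)F+\kappa_1\,k\cdot X\big]+\mathcal E,\tag{4.4}$$

$$|\mathcal E|\le\Lambda\,\|\Psi_1\|_*\|\Psi_2\|_*\;\sup_k\int_0^\infty\tau^2|c_k(\tau)|\,d\tau .$$

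### B. The Ohmic Limit

Assume that there is no spectator. Let $S$ be admissible, continuous and independent of $k$, with

$$|S^{(j)}(\omega)|\le L|\omega|^{1-j},\qquad j=1,2,3,\quad\omega\ne0 .\tag{4.5}$$

The thermal spectrum satisfies (4.5) for every $T\ge0$.

Take $\theta=\ln\omega_c$. Then $\sigma=\omega_c\,\tilde\sigma(\omega/\omega_c)$, with

$$\tilde\sigma(y)=\omega_c^{-1}S(\omega_cy)\,y^2e^{-y^2/2}.$$

By (4.5), $\tilde\sigma$ is twice continuously differentiable. It and its first three derivatives have $L^2$ norms at most $CL$. Plancherel's theorem and the Cauchy–Schwarz inequality therefore give $\int\tau^2|c_k|\,d\tau\le CL/\omega_c$.

Both $\sigma$ and $\partial_\omega\sigma$ vanish at $\omega=0$, so $\kappa_0$ and $\kappa_1$ are imaginary. They do not depend on $k$, so the $X$ term in (4.4) integrates to zero. The main term of (4.4) is thus a change of phase that does not depend on the states. We absorb this phase into $\mathcal A$.

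Let $\Delta$ be the difference between the propagators with cutoffs $\omega_c$ and $\omega_c'\in[\omega_c,2\omega_c]$. Then

$$|\langle\psi',\Delta\psi\rangle|\le L\,\frac{\Lambda}{\omega_c}\,\|\psi'\|_*\|\psi\|_* .\tag{4.6}$$

Choosing $\psi'=\Delta\psi$ and using (3.7), we get $\|\Delta\psi\|\le\Lambda\omega_c^{-1/2}\|\psi\|_*$. These bounds are summable over successive doublings of the cutoff.

Hence *the coherent propagator converges strongly as $\omega_c\to\infty$, up to an overall phase.* We denote the limit by $\mathcal A[S]$. Both error estimates also hold for the difference from this limit.

### C. Subtraction of a Linear Function

Let $\alpha_k$ and $\beta_k$ be bounded and real. Suppose that both $S$ and

$$\bar S=S-\alpha_k-\beta_k\omega$$

are admissible. A spectator field is now allowed. The interpolation $(1-\theta)S+\theta\bar S$ is admissible for $0\le\theta\le1$.

Let $\delta_c(\tau)=(\omega_c/\sqrt{2\pi})\,e^{-\omega_c^2\tau^2/2}$. Then $c_k=-\alpha_k\delta_c-i\beta_k\delta_c'$, and

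$$\kappa_0=-\tfrac12\alpha_k+i\beta_k\delta_c(0),\qquad \kappa_1=-\tfrac12\beta_k+O(1/\omega_c),\qquad \int_0^\infty\tau^2|c_k|\,d\tau=O(1/\omega_c).$$

Equation (4.4) becomes

$$\partial_\theta F=(\tfrac12\Sigma+i\vartheta)F+\lambda\cdot X+O(\Lambda/\omega_c)\,\|\Psi_1\|_*\|\Psi_2\|_* ,$$

where $\vartheta$ is real and independent of $\theta$ and of the states, and

$$\Sigma=\int d\mu\,(\alpha_kt_\chi-\beta_kE_kt),\qquad \lambda=\frac12\int d\mu\,\beta_k\,k .\tag{4.7}$$

We remove the $X$ term with exponential weights, as in the Combes–Thomas method [17]. For vectors of bounded support in $x$, replace $\Psi_1$ by $e^{\theta\lambda\cdot x}\Psi_1$ and $\Psi_2$ by $e^{-\theta\lambda\cdot x}\Psi_2$. Differentiation of the weights contributes exactly $-\lambda\cdot X$. Integration over $\theta$ then gives the subtraction identity

$$\langle\Psi_2,U_S\Psi_1\rangle=e^{-\Sigma/2-i\vartheta}\,\big\langle e^{-\lambda\cdot x}\Psi_2,\;U_{\bar S}\;e^{\lambda\cdot x}\Psi_1\big\rangle+O\Big(\frac{\Lambda}{\omega_c}\Big)\|\Psi_1\|_*\|\Psi_2\|_* .\tag{4.8}$$

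The error constant depends on the supports only if $\lambda\neq0$. For $\lambda=0$ no condition on the supports is needed.

## V. THE GOLDEN RULE AS AN EXACT BOUND

### A. Derivation

The thermal spectrum can be written as $S_T=\eta\omega+\eta\omega\coth(\omega/2T)$. It is convex, because

$$(y\coth y)''=2\,(y\coth y-1)/\sinh^2y\ge0 .$$

Consequently $\Gamma(u)$ is convex. It is also even, so its minimum is $\Gamma(0)$.

Fix a velocity $u$. For each $k$, let $\alpha_k+\beta_k\omega$ be the tangent to $S_T$ at $\omega_k=k\cdot u-E_k$:

$$\beta_k=S_T'(\omega_k)\in[0,2\eta],\qquad \alpha_k=2\eta T\Big(\frac{\omega_k/2T}{\sinh(\omega_k/2T)}\Big)^2\in[0,2\eta T].$$

At $T=0$ the tangent is defined for almost every $k$, and $\alpha_k=0$. By convexity, $\bar S$ is admissible. Since $\alpha_k-\beta_kE_k=S_T(\omega_k)-(k\cdot u)\,S_T'(\omega_k)$, Eq. (4.7) gives

$$2\lambda=\nabla\Gamma(u),\qquad \Sigma=t\,[\Gamma(u)-u\cdot\nabla\Gamma(u)]+\tfrac23t_0\int\alpha_k\,d\mu .\tag{5.1}$$

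To count scattering events, fix $0\le z\le1$. Represent the environment as the sum of a probed field with spectrum $(1-z)S_T$ and a spectator with spectrum $zS_T$. This amounts to the substitution $b=\sqrt{1-z}\,b_1+\sqrt z\,b_2$. Each quantum then belongs to the spectator, independently, with probability $z$.

Let $\xi$ be the component of $U(\psi\otimes\Omega)$ in which the probed field is empty. Then

$$\|\mathbf 1_D\,\xi\|^2=\sum_nz^nP_n(D),\qquad \|\xi\|_*\le\Lambda .\tag{5.2}$$

For the probed field, $\Sigma$ and $\lambda$ in (5.1) are multiplied by $1-z$.

Let $\psi$ be supported in a compact convex set $D_0$, and let $D$ be another such set. Choose a smooth function $0\le\varphi\le1$ that equals 1 on $D$ and is supported in a small neighborhood $D'$ of $D$. Apply (4.8) with $\Psi_1=\psi\otimes\Omega$ and $\Psi_2=\varphi^2\xi$. The left side is $\|\varphi\xi\|^2$. On the right side $U_{\bar S}$ is unitary. Therefore

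$$\|\varphi\xi\|^2\le M\|\varphi\xi\|+\frac{\Lambda}{\omega_c},\qquad M^2=\sup_{x\in D',\;x_0\in D_0}e^{-(1-z)\,[\Sigma+2\lambda\cdot(x-x_0)]} ,\tag{5.3}$$

which implies $\|\varphi\xi\|^2\le M^2+2\Lambda/\omega_c$.

Finally, choose $u$ to minimize $\Gamma$ on the convex set $(D-D_0)/t$. Every $u'$ in that set satisfies $\nabla\Gamma(u)\cdot(u'-u)\ge0$. By (5.1), this means

$$\Sigma+2\lambda\cdot(x-x_0)\ge t\,\Gamma(u)\qquad\text{for } x\in D,\ x_0\in D_0 .$$

Letting $\omega_c\to\infty$ and then shrinking $D'$ to $D$, we obtain the main result.

**Theorem.** *For all $\eta,m,t,t_0>0$, $T\ge0$ and $0\le z\le1$, every potential $V$ as in Sec. II, all compact convex sets $D_0$ and $D$, and every initial state $\psi$ as in Sec. II supported in $D_0$,*

$$\limsup_{\omega_c\to\infty}\ \sum_{n\ge0}z^nP_n(D)\ \le\ \exp\Big[-(1-z)\;t\min_{x\in D,\;x_0\in D_0}\Gamma\Big(\frac{x-x_0}{t}\Big)\Big].\tag{5.4}$$

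*Without any condition on the support of $\psi$,*

$$\sum_{n\ge0}z^nP_n(\mathbb R^d)\ \le\ e^{-(1-z)\Sigma_0}+\frac{\Lambda}{\omega_c}\|\psi\|_*^2,\qquad \Sigma_0\ge t\,\Gamma(0),\tag{5.5}$$

*where $\Sigma_0$ is the value of (5.1) at $u=0$.*

The second statement follows from the same argument with $u=0$, for which $\lambda=0$ and one may take $\varphi=1$.

The right side of (5.4) is the generating function of a Poisson distribution with mean $\bar n=t\min\Gamma$. Choosing $z=n/\bar n$ shows that, in the Ohmic limit, the probability of reaching $D$ with at most $n<\bar n$ scattering events is no larger than $e^{-\bar n}(e\bar n/n)^n$.

### B. Weight and Profile of the Coherent Piece

Put $z=0$ and $\mathcal A=\mathcal A[S_T]$. Since $\mathcal A$ is a bounded strong limit, the theorem extends by continuity to all initial states and to unbounded convex sets.

For the Gaussian correlations (2.2), $\Gamma$ depends only on $|u|$. If $D_0$ and $D$ are opposite half-spaces at distance $R$, then

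$$\|\mathcal A\|^2\le e^{-t\,\Gamma(0)},\qquad \|\mathbf 1_D\,\mathcal A\,\mathbf 1_{D_0}\|^2\le e^{-t\,\Gamma(R/t)} .\tag{5.6}$$

To evaluate $\Gamma(0)$, expand $S_T(-E)=2\eta E\sum_{n\ge1}e^{-nE/T}$ and perform the Gaussian integrals. This gives Eq. (1.2). Its two limits are

$$\Gamma(0)\simeq\nu\ell^2-\frac\gamma2\quad(m\ell^2T\gg1),\qquad \Gamma(0)\simeq\gamma\,\zeta\big(1+\tfrac d2\big)\,(m\ell^2T)^{1+d/2}\quad(m\ell^2T\ll1).\tag{5.7}$$

For the spatial profile, use $S_T\ge\eta(|\omega|+\omega)$ and symmetrize in $k$. This yields

$$\Gamma(u)\ge\eta\int|k\cdot u|\,d\mu-\frac\gamma2=\sqrt{2/\pi}\;\eta\ell\,|u|-\frac\gamma2 .$$

At every temperature, including zero, the coherent weight beyond distance $R$ is therefore at most

$$\exp\big(\gamma t/2-\sqrt{2/\pi}\;\eta\ell R\big).\tag{5.8}$$

For $T>0$ the quantity $1/L_\varphi=\inf_u\Gamma(u)/|u|$ is positive. By (5.6) the same weight is then at most $e^{-R/L_\varphi}$ at all times. Neither a large initial energy nor an external drive can carry coherence much beyond $L_\varphi$.

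### C. Loss of Interference

Consider two parallel $d$-dimensional channels $a$ and $b$ at transverse distance $y$, in an environment with correlations (2.2). The particle moves freely along each channel, apart from arbitrary potentials $V_a$ and $V_b$. We do not assume that it follows a classical trajectory.

The cross-correlation between the channels is $z$ times the autocorrelation, with $z=e^{-y^2/2\ell^2}$. We may therefore write, with three independent fields,

$$\mathcal U_a=\sqrt z\,\mathcal U_0+\sqrt{1-z}\,\mathcal U_1,\qquad \mathcal U_b=\sqrt z\,\mathcal U_0+\sqrt{1-z}\,\mathcal U_2 .$$

The interference term is the off-diagonal block

$$\rho_{ab}={\rm Tr}_{\rm bath}\,|U_a\psi_a\Omega\rangle\langle U_b\psi_b\Omega| .$$

Field 1 stays empty on branch $b$, and field 2 stays empty on branch $a$. Tracing over these two fields leaves $\rho_{ab}={\rm Tr}_0\,|\xi_a\rangle\langle\xi_b|$, with $\xi_a$ and $\xi_b$ as in (5.2). Its trace norm is at most $\|\xi_a\|\,\|\xi_b\|$. By (5.5),

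$$\limsup_{\omega_c\to\infty}\|\rho_{ab}\|_1\le\exp\Big[-\big(1-e^{-y^2/2\ell^2}\big)\,\Gamma(0)\,t\Big].\tag{5.9}$$

The trace norm bounds the visibility in any subsequent measurement.

For $y\gg\ell$, Eq. (5.9) gives exponential dephasing at a rate that cannot be reduced below $\Gamma(0)$ by any choice of potentials or initial states. For $y\ll\ell$ it gives the $y^2$ law of linear coupling. To leading order at high temperature the rate is $\nu[w(0)-w(y)]$, the white-noise result of Ref. [2].

## VI. COMPARISON WITH APPROXIMATE TREATMENTS

### A. Friction Versus Noise

Subtract the line $\eta\omega$ from $S_T$. The remainder $\phi(\omega)=\eta\omega\coth(\omega/2T)$ is even. The corresponding field commutes with itself at all times, so it is a classical random potential with the symmetrized quantum spectrum.

In this case $\lambda=0$ and $\Sigma=-\gamma t/2$. Taking the Ohmic limit in (4.8), we find, up to a phase,

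$$\mathcal A[S_T]=e^{\gamma t/4}\,\mathcal A[\phi].\tag{6.1}$$

A representation of Ohmic damping by real noise and a local friction term is known for linear coupling [18]. Here the whole effect of friction on the coherent propagator is a number.

For well-separated channels $\rho_{ab}=|\mathcal A_a\psi_a\rangle\langle\mathcal A_b\psi_b|$. Thus *friction multiplies the interference term by $e^{\gamma t/2}$, at every temperature and in every potential.* This amends the conclusion of Refs. [2,4] that friction has no effect on such terms. The factor comes from the recoil energy $E_k$ in (3.1), which is absent for a prescribed trajectory.

Equation (6.1) also implies $\|\mathcal A[\phi]\|^2\le e^{-\gamma t/2}$. A treatment that keeps only the noise therefore gives a dephasing rate of at least $\gamma/2$, even at $T=0$. It overestimates the true rate by exactly $\gamma/2$.

### B. High Temperatures

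Subtract the line $\nu+\eta\omega$. The remainder $\bar S=\phi-\nu$ satisfies

$$0\le\bar S\le\min\big(\eta|\omega|,\ \eta\omega^2/6T\big),$$

and it obeys (4.5) with $L$ independent of $T$. Up to a phase, Eq. (4.8) gives

$$\mathcal A[S_T]=e^{-\nu w(0)t_\chi/2+\gamma t/4}\,\mathcal A[\bar S].$$

By Sec. IV B, the Ohmic limit of $\mathcal A[\bar S]$ is approached uniformly in $T$. At fixed cutoff, the correlation function of $\bar S$ is $O(1/T)$. Its coherent propagator therefore tends to the evolution operator $U_0$ of $\mathcal H_0$.

Consequently, at any fixed friction and up to a phase,

$$\mathcal A[S_T]\,\psi=e^{-\nu w(0)t_\chi/2+\gamma t/4}\,\big(U_0\psi+o(1)\big),\qquad T\to\infty .\tag{6.2}$$

This derives Cohen's freely moving piece from the Hamiltonian model, and corrects its weight by the factor $e^{\gamma t/2}$.

Since $\Sigma_0=\nu w(0)t_\chi-\gamma t/2+O(1/T)$, the bound $\|\mathcal A\psi\|^2\le e^{-\Sigma_0}$ becomes an equality in this limit, including the prefactor. This is true for every state and every potential.

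### C. Heavy Particle and Weak Friction

Take $V=0$. Let $\bar s$ be the point of $[0,t]$ nearest to $s$, and define

$$f_k(s)=\chi(s)\,e^{i\omega_k(s-\bar s)},\qquad I(u)=\int d\mu\int\frac{d\omega}{2\pi}\,S_T(\omega)\,\Big|\int f_k(s)\,e^{i(\omega-\omega_k)s}ds\Big|^2 .$$

We have $|S_T(\omega)-S_T(\omega_k)|\le2\eta|\omega-\omega_k|$, and $\dot f_k$ is supported on the ramps. Plancherel's theorem therefore gives

$$|I(u)-t_\chi\Gamma(u)|\le2\eta\int d\mu\,\|f_k\|_2\|\dot f_k\|_2=O(\eta\sqrt t\,),\qquad t\to\infty .\tag{6.3}$$

First let $m\to\infty$, with $\psi=e^{imu\cdot x}\psi_0$ and $\psi_0$ fixed. At fixed cutoff, each term of the Dyson series converges to its value on the trajectory $x+u\bar s$. The estimates of Sec. IV B are uniform in $m$, so the two limits commute. The coherent piece is the packet displaced by $ut$, with weight $e^{-I(u)}$.

By (6.3), the rate $\Gamma(u)$ in (5.4) is then attained at long times, for every $u$, $\eta$ and $T$. In this limit it is the semiclassical rate for ballistic motion [4].

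Next let $\eta\to0$ at fixed $m$. The error in (4.6) is proportional to $L$, and hence to $\eta$. First-order perturbation theory thus commutes with the Ohmic limit. It gives

$$\|\mathcal A\psi\|^2\ge|\langle U_0\psi,\mathcal A\psi\rangle|^2=1-\int dp\,|\tilde\psi(p)|^2\,I(p/m)+o(\eta),$$

where $\tilde\psi$ is the momentum wavefunction. Take $t$ large and then $\tilde\psi$ concentrated near $p=0$. It follows from (6.3) that, at given $m$, $T$ and $w$, no rate that is linear in $\eta$ and larger than $\Gamma(0)$ can appear in (5.6).

## VII. SUMMARY AND CONCLUSIONS

The freely moving piece of the DLD propagator, and the geometry-independent dephasing associated with it, were obtained in Ref. [2] for white noise. Later work extended them to low temperatures by semiclassical or perturbative methods. We have constructed the coherent propagator in the Ohmic limit and bounded it at all temperatures and all values of the friction.

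The golden-rule rate of Refs. [6,8] is an exact lower bound on the dephasing rate, also where the condition $\Gamma\ll T$ fails. Its velocity dependence bounds the spatial profile of the coherent piece. The bound holds for any smooth bounded external potential, and it is attained in three different limits. Friction acts on the coherent propagator through the explicit factor (6.1), which cancels the minimal dephasing produced by zero-point noise.

The results have definite limits:

- Outside the limiting cases of Sec. VI we bound the dephasing rate only from below.
- The cutoff is removed at fixed $t$, and the constants in the error terms grow with $t$.
- The argument needs a spectrum that grows linearly at high frequency, so it does not cover non-Ohmic baths.
- We have not determined the diffusion constant of the scattered part, nor the dephasing of time-reversed paths that share one region of space.
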